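\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\inflow}{in}
\DeclareMathOperator{\outflow}{out}

\title{Consumption Dependent Random Utility\\ on Limited Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complete monotonicity and marginality characterize consumption dependent random utility when every sequence of menus is observed \citep{turansick2024}. We prove that these axioms, imposed at every horizon, characterize the model on every union stable domain. Such domains include repeated menus, growing or shrinking assortments, and menus that respond to past choices. The horizon and the set of alternatives may be infinite. Once singleton menus are counted as observed, union stability is also necessary for the characterization. For all other finite domains we give a linear test. On product domains, its size grows with the horizon at the lowest exponential rate that any linear test can achieve. Finally, we show by example that forward-looking agents can satisfy marginality and still be distinguished from myopic agents.
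\end{abstract}

\section{Introduction}

What a person consumes this week can change what she wants next week. Her tastes can also move for reasons unrelated to her choices. The consumption dependent random utility model (CDRUM) allows for both effects without assuming a functional form. Theorem 2 of \citet{turansick2024} shows that two axioms exhaust its empirical content. Complete monotonicity is a dynamic version of the inequalities of \citet{block1960}. Marginality says that later menus do not affect earlier choices.

That theorem requires data on every sequence of menus, and a panel seldom has them. A shopper may meet the same assortment on every visit. Products may enter a market and never leave. A good that has been bought may be withdrawn. In each case the axioms refer to probabilities that are not observed. The existing remedy is a linear program that searches for the missing probabilities. With $n$ alternatives and $T$ periods it has $(n2^{n-1})^T$ variables, however few menus are observed.

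In this paper we determine the domains on which no such search is needed. Call a domain \emph{union stable} if, whenever a sequence of choices is feasible along two observed menu sequences, their period-by-period union is also observed. Our main result, Theorem \ref{thm:main}, is that marginality and complete monotonicity characterize CDRUM on every union stable domain. The domain need not be a product across periods, and later menus may depend on earlier choices. Complete monotonicity is computed from the observed menus alone. It has to be imposed at every horizon, a requirement that is redundant on the full domain.

Our second result shows that this is the whole range of the characterization. Count singleton menus as observed, which adds no information. Then on any domain that is not union stable, some data generated by the model violate complete monotonicity. Rewriting that axiom does not solve the problem. After one further period of binary choices, marginality together with \emph{all} restrictions on one choice sequence at a time fails to characterize the model.

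Our third set of results concerns arbitrary domains. Data are consistent with CDRUM exactly when they extend to the smallest union stable domain containing them and satisfy the axioms there. It is natural to hope for a characterization that is always about as short as the dataset. We show that none exists among linear systems, even with auxiliary variables. When each period's menu ranges over a fixed family containing the singletons, the smallest system has $\kappa^{T+o(T)}$ inequalities, where $\kappa$ is an explicit count of unions of menus. Our test attains this rate. It equals the growth rate of the dataset if and only if the domain is union stable.

We also revisit the role of foresight. Theorem 3 of \citet{turansick2024} states that agents who rank entire consumption streams are consistent with CDRUM whenever their choices satisfy marginality. We give a counterexample with three alternatives and two types.

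Section \ref{sec:model} sets up the model. Section \ref{sec:axioms} contains the characterization and its converse. Section \ref{sec:test} treats arbitrary domains, and Section \ref{sec:conc} concludes and reviews related work. The proofs are in the appendix.

\section{Model}\label{sec:model}

\subsection{Primitives}

The set $X$ of alternatives has $n<\infty$ elements, except in Corollary \ref{cor:infinite}. A \emph{menu} is a nonempty finite subset of $X$. A \emph{preference} $\succ$ is a linear order on $X$, and $M(\succ,A)$ is its best element in the menu $A$.

A \emph{history} $h=(x_1,\dots,x_k)$ is a sequence of alternatives, of length $|h|=k\geq0$. A \emph{path} $P=(A_1,\dots,A_k)$ is a sequence of menus. Inclusions and unions of paths are taken period by period. We write $hy$ and $PB$ for the sequences obtained by appending $y$ and $B$. The pair $(h,P)$ is a \emph{trail} if the lengths agree and $x_s\in A_s$ for every $s$. The trail of length zero is denoted $\emptyset$.

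\begin{definition}
A \textbf{design} is a set $\D$ of trails that contains $\emptyset$ and has the following property. If $(hy,PB)\in\D$, then $(h,P)\in\D$ and $(hz,PB)\in\D$ for every $z\in B$. We write $\D(h)=\{P:(h,P)\in\D\}$.
\end{definition}

A design is the analyst's domain. Any collection of paths generates one, made up of all trails along their initial segments. The definition also lets the menus offered after $P$ depend on the choices $h$. The horizon may be unbounded, but each $\D(h)$ is finite.

A trail is \emph{forced} if all its menus are singletons. A design \emph{contains its forced trails} if it contains the forced trail with history $h$ whenever $\D(h)\neq\emptyset$. Such a trail has probability one, so it can always be added to the data.

\subsection{Data Generating Process}

The analyst observes a \emph{choice rule} $p:\D\to[0,1]$ with $p(\emptyset)=1$. The number $p(h,P)$ is the frequency of the choices $h$ among agents offered the menus $P$.

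An agent draws her first preference from a distribution $\nu$. After choosing $x_1,\dots,x_k$ under the preferences $\succ_1,\dots,\succ_k$, she draws her next preference from a distribution $t(x_1,\dots,x_k,\succ_1,\dots,\succ_k)$. In each period she takes the best available alternative. The map $t$ is the \emph{transition function}.

\begin{definition}
A choice rule $p$ is \textbf{consistent} with CDRUM if there are $\nu$ and $t$ under which, for every $(h,P)\in\D$, an agent facing $P$ chooses $h$ with probability $p(h,P)$.
\end{definition}

This is the multi-period model of \citet{turansick2024}. It is convenient to draw all preferences in advance. A \emph{plan} $\theta=(\succ_h)_h$ assigns a preference to every history. It \emph{produces} $h=(x_1,\dots,x_k)$ from $P=(A_1,\dots,A_k)$ if $x_s=M(\succ_{x_1\dots x_{s-1}},A_s)$ for every $s$. A distribution $\mu$ over plans \emph{represents} $p$ if
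\[
p(h,P)=\mu(\theta\text{ produces }h\text{ from }P)\qquad\text{for all }(h,P)\in\D.
\]
Consistency is equivalent to the existence of such a $\mu$. Given $\nu$ and $t$, draw each $\succ_h$ using $t$ and the preferences already drawn at the proper initial segments of $h$. Given $\mu$, let $\nu$ be the law of the first preference and let $t$ be the law of $\succ_h$ conditional on the preferences at those segments.

\section{Characterization and Axiomatics}\label{sec:axioms}

\subsection{Union Stable Designs}

\begin{definition}
A design $\D$ is \textbf{union stable} if $P\cup P'\in\D(h)$ whenever $P,P'\in\D(h)$.
\end{definition}

\begin{example}
Let $\M$ be a family of menus that contains the union of any two of its members that intersect. It could consist of all menus, all menus with at least $k$ elements, all menus containing a default, a nested sequence of menus, or the intervals of an ordered set. The following designs are union stable, for any horizon.
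\begin{enumerate}
\item Each period's menu ranges freely over $\M$.
\item One menu from $\M$ is offered in every period.
\item The menus lie in $\M$ and grow over time, or they lie in $\M$ and shrink over time.
\item The first menu lies in $\M$, and each chosen alternative is removed from later menus.
\end{enumerate}
\end{example}

On any design, we define the \emph{M\"obius inverse} $q$ of $p$ recursively, starting from the maximal paths, by
\begin{equation}\label{eq:mobius}
p(h,P)=\sum_{Q\in\D(h):\,Q\supseteq P}q(h,Q).
\end{equation}
Only observed probabilities enter this definition.

To interpret $q$, fix a plan $\theta$ and a history $h=(x_1,\dots,x_k)$. Let $\Lambda_\theta(h)$ be the path whose $s$th menu consists of $x_s$ and all alternatives below $x_s$ in $\succ_{x_1\dots x_{s-1}}$. The plan produces $h$ from $P$ exactly when $P\subseteq\Lambda_\theta(h)$. So if $\D$ is union stable and $\theta$ produces $h$ from some member of $\D(h)$, there is a largest such member. We call it the \emph{reach} $R_\theta(h)$. If there is no such member, the reach is undefined.

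\begin{theorem}\label{thm:id}
Let $\D$ be union stable. A distribution $\mu$ over plans represents $p$ if and only if $\mu(R_\theta(h)=P)=q(h,P)$ for every $(h,P)\in\D$.
\end{theorem}

Thus the data identify the distribution of the reach at each history. In particular, $q$ cannot be negative.

\begin{axiom}[Complete Monotonicity]
For every $(h,P)\in\D$, $q(h,P)\geq0$.
\end{axiom}

On a union stable design this axiom is equivalent to requiring
\begin{equation}\label{eq:alt}
\sum_{J\subseteq\{1,\dots,k\}}(-1)^{|J|}\,p\Big(h,\;P\cup\bigcup_{j\in J}P_j\Big)\geq0
\end{equation}
for all $h$, all $k\geq 0$ and all $P,P_1,\dots,P_k\in\D(h)$; see Appendix \ref{app:axioms}. Under the model, the left side is the share of agents who would choose $h$ from $P$ but from none of $P_1,\dots,P_k$.

\begin{axiom}[Marginality]
Whenever $B$ is offered after $(h,P)$ in $\D$, $\sum_{y\in B}p(hy,PB)=p(h,P)$.
\end{axiom}

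We can now state our main result.

\begin{theorem}\label{thm:main}
A choice rule on a union stable design is consistent with CDRUM if and only if it satisfies complete monotonicity and marginality.
\end{theorem}

The characterization of \citet{turansick2024} is the case in which all paths of length $T$ are observed. There complete monotonicity is imposed only at length $T$. This suffices on that design, because marginality and \eqref{eq:mobius} give $q(h,P)=\sum_{y\in X}q(hy,PX)$. It does not suffice in general.

\begin{example}
Let $X=\{a,b,c\}$, and offer each menu twice in a row. An agent chooses $(a,c)$ from $X$ and from $\{a,c\}$. She chooses $(b,b)$ from $\{a,b\}$ and $(c,c)$ from $\{b,c\}$. Among the menus in which they are feasible, the histories $ac$, $bb$, $cc$ and $aa$ are chosen exactly from the subsets of $X$, $\{a,b\}$, $\{b,c\}$ and $\{a\}$, respectively. So $q\geq0$ at length two. Yet in the first period $a$ is chosen from $X$ and not from $\{a,b\}$, which CDRUM rules out.
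\end{example}

When menus are repeated, marginality holds automatically and the theorem takes a simple form.

\begin{corollary}\label{cor:repeat}
Suppose that, for each menu $A$, we observe the distribution of the finite or infinite choice sequence of agents who face $A$ in every period. Let $p(h,A)$ be the probability that this sequence begins with $h$. The data are consistent with CDRUM if and only if
\[
\sum_{A\subseteq A'\subseteq X}(-1)^{|A'\setminus A|}\,p(h,A')\geq0
\]
for every nonempty history $h$ within the horizon and every $A$ containing the entries of $h$.
\end{corollary}

The set of alternatives need not be finite either.

\begin{corollary}\label{cor:infinite}
Let $X$ be any set, and give plans the $\sigma$-algebra generated by the events $\{x\succ_h y\}$. A choice rule on a union stable design is represented by a distribution over plans if and only if it satisfies marginality and \eqref{eq:alt}.
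\end{corollary}

\subsection{The Role of Union Stability}

Complete monotonicity restricts one history at a time. The strongest necessary condition of this kind is the following. Say that $p$ is \emph{locally consistent} if, for each history $h$, some rule consistent with CDRUM agrees with $p$ on all trails with history $h$.

\begin{theorem}\label{thm:sharp}
Let $\D$ be a design that contains its forced trails and is not union stable.
\begin{enumerate}
\item Some rule on $\D$ is consistent with CDRUM and violates complete monotonicity.
\item Add four new alternatives $c,d,e,f$. There is a history $h$ such that, once $\{c,d\}$ and $\{e,f\}$ are offered after every trail with history $h$, some rule satisfies marginality and local consistency but is not consistent with CDRUM.
\end{enumerate}
\end{theorem}

Hence, among designs that contain their forced trails, the two axioms characterize CDRUM exactly on the union stable ones. The reason is that, without union stability, the data need not reveal how many agents would choose $h$ from \emph{both} of two observed paths. Behavior in the next period can reveal this, and two different menus in that period can give conflicting answers.

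\subsection{Marginality and Foresight}

Consider two periods, and suppose that each agent has a linear order $\rhd$ on $X^2$ and chooses the best pair in $A\times B$. Theorem 3 of \citet{turansick2024} asserts that marginality makes any such population consistent with CDRUM. The next example shows that this fails even when all menus are observed.

\begin{example}
Let $X=\{a,b,c\}$. Two equally likely types have the rankings
\begin{align*}
&(b,c)\rhd_1(a,a)\rhd_1(a,b)\rhd_1(a,c)\rhd_1(b,a)\rhd_1(b,b),\\
&(a,c)\rhd_2(b,a)\rhd_2(b,b)\rhd_2(a,b)\rhd_2(a,a)\rhd_2(b,c),
\end{align*}
and both put the streams beginning with $c$ last. If $A$ does not contain both $a$ and $b$, first period choice does not depend on $B$. If it contains both, type 1 begins with $b$ exactly when $c\in B$, and type 2 begins with $a$ exactly when $c\in B$. Each of $a$ and $b$ then has probability $1/2$ for every $B$, so marginality holds. With $Y=\{a,b\}$, however,
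\begin{align*}
&p(aa,(\{a\},Y))-p(aa,(\{a\},X))-p(aa,(Y,Y))+p(aa,(Y,X))\\
&\qquad=\tfrac12-\tfrac12-\tfrac12+0<0.
\end{align*}
This violates \eqref{eq:alt}.
\end{example}

The two types react to the future menu in opposite ways. Their reactions cancel in first period frequencies but remain visible in joint frequencies. So complete monotonicity can detect foresight that marginality misses.

\section{Revealed Preferences}\label{sec:test}

We now let $\D$ be any finite design. Its \emph{closure} $\overline{\D}$ is the smallest union stable design containing it. This exists because the set of all trails is a union stable design and any intersection of such designs is one. Let $\U(h)$ be the set of unions of nonempty subfamilies of $\D(h)$, and let $N(\D)=\sum_h|\U(h)|$.

\begin{theorem}\label{thm:closure}
A choice rule $p$ on a finite design $\D$ is consistent with CDRUM if and only if there are numbers $q(h,P)\geq0$, one for each trail of $\overline{\D}$, such that
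\[
\bar p(h,P)=\sum_{Q\in\overline{\D}(h):\,Q\supseteq P}q(h,Q)
\]
satisfies marginality on $\overline{\D}$ and agrees with $p$ on $\D$. Moreover,
\[
N(\D)\leq|\overline{\D}|\leq1+n2^{n-1}N(\D).
\]
\end{theorem}

The test asks for a nonnegative solution to linear equations with known coefficients, which is the format studied by \citet{fang2023}. The tests in Theorems 5 and 6 of \citet{turansick2024} keep a variable for every conceivable trail. Ours keeps only those in the closure.

\subsection{Computational Burden}

We next ask whether a different linear test could be much smaller. Let $\xc(\D)$ be the least number of inequalities in a linear system, with any number of equations and auxiliary variables, whose solutions project onto the set of rules consistent with CDRUM. This is the \emph{extension complexity} of the model. Theorem \ref{thm:closure} gives $\xc(\D)\leq|\overline{\D}|$.

For a family $\M$ of menus, let $\M^T$ be the design generated by all paths of length $T$ with menus in $\M$. Let $\M_x$ be the family of members of $\M$ that contain $x$, and let $\U_x$ be the set of unions of nonempty subfamilies of $\M_x$. Put
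\[
\delta=\sum_{x\in X}|\M_x|,\qquad \kappa=\sum_{x\in X}|\U_x|.
\]
The design $\M^T$ has $\delta^T$ trails of length $T$. We have $\kappa\geq\delta$, with equality exactly when $\M^T$ is union stable.

\begin{theorem}\label{thm:rate}
Let $\M$ contain every singleton and at least one other menu. Then
\[
\lim_{T\to\infty}\xc(\M^T)^{1/T}=\lim_{T\to\infty}\big|\overline{\M^T}\big|^{1/T}=\kappa.
\]
In particular, CDRUM on $\M^T$ has a linear characterization with $\delta^{T+o(T)}$ inequalities if and only if $\M^T$ is union stable.
\end{theorem}

Table \ref{tab} gives some values. With binary menus the dataset grows at rate $n^2$, but every linear test grows as fast as it would if all menus were observed. With adjacent pairs on a circle, the test of Theorem \ref{thm:closure} lowers the rate from $n2^{n-1}$ to $4n$, and no test lowers it further.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
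\toprule
Menus, in addition to singletons & Data ($\delta$) & Smallest test ($\kappa$)\\
\midrule
All menus & $n2^{n-1}$ & $n2^{n-1}$\\
Intervals of an ordered set & $n(n+1)(n+2)/6$ & $n(n+1)(n+2)/6$\\
Adjacent pairs on a circle, $n\geq3$ & $3n$ & $4n$\\
All pairs & $n^2$ & $n2^{n-1}$\\
\bottomrule
\end{tabular}
\caption{Growth per period of the dataset and of the smallest linear test.}\label{tab}
\end{table}

Theorem \ref{thm:rate} determines the size of the smallest test only up to a factor $\kappa^{o(T)}$. For designs that are not products, Lemma \ref{lem:lower} gives a comparable lower bound, but only after further periods are appended.

\section{Conclusion}\label{sec:conc}

The characterization of CDRUM does not need a complete domain or a product structure across periods. It needs only that observed paths be closed under union wherever they share a feasible history. When they are, the model can be checked directly on the data. When they are not, the missing unions can be added as unknowns, and on product domains their number determines the growth rate of the smallest linear test.

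\subsection{Related Literature}

The closest work is \citet{turansick2024}, from which we take the model and both axioms. Its proof decomposes a flow on the lattice of all subsets of $X$, following the proof by \citet{fiorini2004} of the theorem of \citet{falmagne1978}, and uses a link between marginality and flow conservation from \citet{chambers2024}. Our proof follows that outline with a different network. Its nodes are observed paths, flow can enter at many nodes, and removing an alternative can split a node into several. Flows that split in this way appear in \citet{martin1990}. Families of sets closed under unions of intersecting members are the union stable systems of \citet{algaba2000}. With singletons added, they are the building sets of \citet{postnikov2009}.

For static choice, \citet{mcfadden2005} covers domains closed under supersets, and \citet{kono2023} allow some alternatives to be unobservable on such domains. \citet{chang2026} develop algorithms for arbitrary static domains by lifting to a richer one. In dynamic settings, \citet{frick2019} characterize random expected utility over lotteries. \citet{kashaev2023} and \citet{kashaev2026} give finite tests for models in which one choice has no effect on the preference or rule governing another. Our inequalities also have relatives in causal inference. With two nested first period menus they reduce to inequalities of the kind tested by \citet{kitagawa2015}, and \citet{tian2006} use inclusion--exclusion to characterize interventional distributions.

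The contradiction in the second part of Theorem \ref{thm:sharp} is patterned on the paradox of \citet{hardy1993}. Our lower bound uses the covering argument of \citet{yannakakis1991} and a linear version of the random tensor construction of \citet{alon1999}. \citet{balla2024} earlier applied that construction to extension complexity. The bound on sign vectors that it requires is proved by the method of \citet{frankl1981}.

\appendix

\section{Graphical Construction}\label{app:graph}

Fix a union stable design $\D$ and a history $h$. The \emph{nodes} at $h$ are the paths in $\G=\bigcup_{y\in X}\D(hy)$. Each node has the form $G=PB$ with $P\in\D(h)$, and we write $B(G)=B$ for its last menu. By the definition of a design,
\[
\D(hy)=\{G\in\G:y\in B(G)\}.
\]
So the union of two nodes whose last menus intersect is again a node.

For a sequence $K$ of $|h|+1$ subsets of $X$, let $\Max(K)$ be the set of nodes that are maximal among the nodes contained in $K$.

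\begin{lemma}\label{lem:unique}
Distinct members of $\Max(K)$ have disjoint last menus. Every node contained in $K$ is contained in exactly one member of $\Max(K)$.
\end{lemma}

\begin{proof}
If the last menus of two members intersect, their union is a node contained in $K$. By maximality, both members equal this union. A node $G\subseteq K$ lies in some member by finiteness. If it lay in two, both of their last menus would contain $B(G)$.
\end{proof}

The \emph{roots} of $L\in\D(h)$ are the members of $\Max(LX)$. For a node $G=PB$ and $y\in B$, the \emph{children} of $(G,y)$ are the members of $\Max(P(B\setminus\{y\}))$. Given a choice rule with M\"obius inverse $q$, define
\begin{align*}
\outflow(G)&=\sum_{y\in B(G)}q(hy,G),\\
\inflow(G)&=\sum_{L:\;G\text{ is a root of }L}q(h,L)\;+\sum_{(G',y):\;G\text{ is a child of }(G',y)}q(hy,G').
\end{align*}

\begin{lemma}\label{lem:flow}
Under marginality, $\inflow(G)=\outflow(G)$ for every node $G$.
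\end{lemma}

\begin{proof}
Fix a node $G_0=P_0B_0$, and set
\[
E=\sum_{G\in\G:\,G\supseteq G_0}\ \sum_{y\in B(G)\setminus B_0}q(hy,G).
\]
Separating the alternatives in $B_0$ from the others and using \eqref{eq:mobius}, we obtain
\[
\sum_{G\supseteq G_0}\outflow(G)=\sum_{y\in B_0}p(hy,G_0)+E.
\]
Now apply Lemma \ref{lem:unique}. The number of roots of $L$ containing $G_0$ is one if $P_0\subseteq L$, and zero otherwise. The number of children of $(G',y)$ containing $G_0$ is one if $G_0\subseteq G'$ and $y\notin B_0$, and zero otherwise. Therefore
\[
\sum_{G\supseteq G_0}\inflow(G)=\sum_{L\in\D(h):\,L\supseteq P_0}q(h,L)+E=p(h,P_0)+E.
\]
By marginality the two sums agree. This holds for every $G_0$, so downward induction on the finite poset $\G$ gives the claim.
\end{proof}

\section{Proofs from Section \ref{sec:axioms}}\label{app:axioms}

\subsection{Proof of Theorem \ref{thm:id}}

\begin{proof}
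For $P\in\D(h)$, a plan produces $h$ from $P$ exactly when its reach at $h$ is defined and contains $P$. Hence
\[
\mu(\theta\text{ produces }h\text{ from }P)=\sum_{Q\in\D(h):\,Q\supseteq P}\mu(R_\theta(h)=Q).
\]
The theorem follows because \eqref{eq:mobius} has a unique solution.
\end{proof}

We also verify that \eqref{eq:alt} is equivalent to complete monotonicity. Substituting \eqref{eq:mobius} turns the left side of \eqref{eq:alt} into
\[
\sum_{Q\in\D(h):\,Q\supseteq P}q(h,Q)\prod_{j=1}^k\big(1-\one[Q\supseteq P_j]\big).
\]
This is nonnegative when $q\geq0$. It equals $q(h,P)$ when $P_1,\dots,P_k$ are all the members of $\D(h)$ not contained in $P$.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Complete monotonicity is necessary by Theorem \ref{thm:id}. Marginality is necessary because a plan that produces $h$ from $P$ goes on to choose exactly one element of $B$.

For sufficiency, we draw the preferences $\succ_h$ in order of increasing $|h|$. The reach $R(h)$ depends only on the preferences at proper initial segments of $h$. We show by induction that
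\begin{equation}\label{eq:target}
\Pr(R(h)=L)=q(h,L)\qquad\text{for all }L\in\D(h).
\end{equation}
For the empty history both sides equal one. Suppose that \eqref{eq:target} holds at $h$. We specify the law of $\succ_h$ given $R(h)$, using new independent randomness, and prove \eqref{eq:target} at every $hy$. We use the nodes at $h$ from Appendix \ref{app:graph}.

\medskip\noindent\emph{Step 1: drawing the preference.}
If $R(h)$ is undefined, let $\succ_h$ be a fixed preference and visit no node. If $R(h)=L$, visit every root of $L$. On visiting a node $G$, pick $y\in B(G)$ with probability $q(hy,G)/\outflow(G)$, independently of all earlier draws, and then visit every child of $(G,y)$. Complete monotonicity makes these numbers probabilities. If $\outflow(G)=0$, pick any $y\in B(G)$.

Last menus shrink strictly from a node to its children, so the visits form a finite forest. It has two properties.
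\begin{enumerate}
\item[(a)] If neither of two visits descends from the other, their last menus are disjoint. This follows from Lemma \ref{lem:unique}.
\item[(b)] If a visit to $G'$ descends from a visit to $G$ at which $y$ was picked, then $G'\subseteq G$ and $y\notin B(G')$.
\end{enumerate}
It follows that no node is visited twice and no alternative is picked twice.

Define $\succ_h$ by ranking the picked alternatives in decreasing order of $|B(G)|$, where $G$ is the node at which the alternative was picked. Put the remaining alternatives last, and break all ties by a fixed rule.

The alternative $y$ picked at $G$ is then the best element of $B(G)$. Indeed, suppose that $z\in B(G)\setminus\{y\}$ is picked at $G'$. By (a), one of the two visits descends from the other. By (b), $G$ cannot descend from $G'$, since $z\in B(G)$. So $G'$ descends from $G$, which gives $|B(G')|<|B(G)|$ and $y\succ_h z$.

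\medskip\noindent\emph{Step 2: $R(hy)=G$ if and only if $G$ is visited and $y$ is picked there.}
If $R(h)$ is undefined, so is $R(hy)$, and there is nothing to prove. Let $R(h)=L$, and take $G_0=P_0B_0\in\D(hy)$. The plan produces $hy$ from $G_0$ exactly when
\begin{equation}\label{eq:produce}
P_0\subseteq L\quad\text{and}\quad y=M(\succ_h,B_0).
\end{equation}
If $y$ is picked at a visited node $G\supseteq G_0$, then \eqref{eq:produce} holds, because $G\subseteq LX$ and $y$ is best in $B(G)$.

Conversely, assume \eqref{eq:produce}. Then $G_0$ is contained in a root of $L$. Whenever $G_0$ is contained in a visited node whose pick lies outside $B_0$, it is contained in one of the resulting children. Continuing downward, we reach a visited node $G\supseteq G_0$ whose pick lies in $B_0$. That pick is best in $B(G)$, hence in $B_0$, so it is $y$.

Thus $hy$ is produced from $G_0$ exactly when $y$ is picked at a node containing $G_0$. As $y$ is picked at most once, the claim follows.

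\medskip\noindent\emph{Step 3: the probabilities.}
We prove by downward induction on $\G$ that
\[
\Pr(G\text{ is visited and }y\text{ is picked there})=q(hy,G)\qquad\text{for all }y\in B(G).
\]
The node $G$ is visited when it is a root of $R(h)$, or when some $z$ is picked at a visited node $G'$ and $G$ is a child of $(G',z)$. These events are disjoint, because no node is visited twice. Each such $G'$ strictly contains $G$. By \eqref{eq:target} at $h$ and the induction hypothesis, $G$ is therefore visited with probability $\inflow(G)$. By Lemma \ref{lem:flow} this equals $\outflow(G)$. If $\outflow(G)>0$, multiplying by the probability of picking $y$ gives $q(hy,G)$. If $\outflow(G)=0$, both sides are zero.

\medskip
Steps 2 and 3 establish \eqref{eq:target} at every $hy$. The successive draws define a distribution over plans, by Kolmogorov's extension theorem. It represents $p$ by Theorem \ref{thm:id}.
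\end{proof}

\subsection{Proofs of Corollaries \ref{cor:repeat} and \ref{cor:infinite}}

\begin{proof}[Proof of Corollary \ref{cor:repeat}]
For nonempty $h$, the poset $\D(h)$ is the Boolean lattice of menus containing the entries of $h$. It is closed under union, and the displayed sum is $q$. Marginality holds because $p(\cdot,A)$ comes from a distribution over sequences. Apply Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
A plan produces $h$ from a union of paths in $\D(h)$ exactly when it produces $h$ from each of them. So \eqref{eq:alt} is necessary by inclusion--exclusion. Marginality is necessary as before.

For sufficiency, take a finite nonempty $Y\subseteq X$ and a horizon $T$. The trails of $\D$ of length at most $T$ with all menus inside $Y$ form a finite union stable design. Theorem \ref{thm:main} gives a representation on this design, which we may take to have finite support. Extend each plan in its support to a plan on $X$, and call the resulting distribution $\mu_{Y,T}$.

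Plans form a closed subset of a product of two-point spaces, and so a compact Hausdorff space. Its Radon probability measures are weak$^*$ compact, so the net $(\mu_{Y,T})$ has a cluster point $\mu$. For $(h,P)\in\D$, the event that a plan produces $h$ from $P$ depends on finitely many comparisons, so its indicator is continuous. Its probability is $p(h,P)$ for all large enough $(Y,T)$, and hence also under $\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
Choose $h$ and $P,P'\in\D(h)$ with $L=P\cup P'\notin\D(h)$. For any trail $(h,Q)$, whether or not it is in $\D$, there is a plan $\theta_Q$ with $\Lambda_{\theta_Q}(h)=Q$. In each period, rank the chosen alternative below everything outside the corresponding menu of $Q$ and above the rest of that menu.

Let $\omega$ be the M\"obius inverse on $\D(h)$ of the function $Q\mapsto\one[Q\subseteq L]$. It vanishes outside $I=\{Q\in\D(h):Q\subseteq L\}$ and equals one at each maximal element of $I$. There are at least two maximal elements $Q_1$ and $Q_2$, since a unique one would contain $P$ and $P'$ and so equal $L$. The forced path is the least element of $\D(h)$, and evaluating there gives $\sum_Q\omega(Q)=1$. So $\omega$ takes a negative value. The rule generated by $\theta_L$ has $q(h,\cdot)=\omega$, which proves part 1.

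For part 2, write $\omega=\omega^+-\omega^-$ for the positive and negative parts. Let $Z=\sum_Q\omega^+(Q)=1+\sum_Q\omega^-(Q)$. Define two populations.
\begin{itemize}
\item Population $\mu$ puts weight $1/Z$ on $\theta_L$ and $\omega^-(Q)/Z$ on each $\theta_Q$. After $h$, the plan $\theta_L$ chooses $c$ from $\{c,d\}$ and the others choose $d$.
\item Population $\mu'$ puts weight $\omega^+(Q)/Z$ on each $\theta_Q$. After $h$, the plan $\theta_{Q_1}$ chooses $e$ from $\{e,f\}$ and the others choose $f$.
\end{itemize}
By the definition of $\omega$, they produce $h$ with the same probability from every member of $\D(h)$. Let $p$ agree with $\mu'$ at the histories $he$ and $hf$, and with $\mu$ at all other histories. Then $p$ is locally consistent and satisfies marginality.

Suppose that some distribution represents $p$. Let $E_i$ be the event that a plan produces $h$ from $Q_i$, and let $H$ be the event that $c\succ_h d$. The forced path gives $\Pr(H)=1/Z$. The paths $Q_1,Q_2\subseteq L$ give $\Pr(H\cap E_1)=\Pr(H\cap E_2)=1/Z$. Hence $\Pr(E_1\cap E_2)>0$.

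On the other hand, $p(he,Q_2\{e,f\})=0$ because $Q_2\not\subseteq Q_1$. Also $p(hf,Q_1\{e,f\})=0$, because no other member of $I$ contains $Q_1$. So almost every plan in $E_1\cap E_2$ chooses neither $e$ nor $f$ from $\{e,f\}$, a contradiction.
\end{proof}

\section{Proofs from Section \ref{sec:test}}

\subsection{Proof of Theorem \ref{thm:closure}}

\begin{proof}
A representation of $p$ generates a rule on $\overline{\D}$, and its M\"obius inverse solves the system by Theorem \ref{thm:main}. Conversely, a solution gives $\bar p\geq0$, and marginality with $\bar p(\emptyset)=1$ gives $\bar p\leq1$. So $\bar p$ is a choice rule satisfying both axioms. By Theorem \ref{thm:main} it has a representation, which also represents $p$.

Since $\U(h)\subseteq\overline{\D}(h)$, we have $N(\D)\leq|\overline{\D}|$. For the upper bound, let $\D^+$ consist of $\emptyset$ and all trails $(hy,PB)$ with $P\in\U(h)$ and $y\in B\subseteq X$. Deleting the last menu from a member of $\U(h'x)$ leaves a member of $\U(h')$, so $\D^+$ is a design. It contains $\D$. It is union stable, because $\D^+(hy)$ is the product of two families that are closed under union. Hence $|\overline{\D}|\leq|\D^+|=1+n2^{n-1}N(\D)$.
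\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}

We will construct many pairs, each consisting of a plan and a valid inequality that is slack at that plan. In any large collection of these pairs, some inequality will be tight at the plan of another pair. This forces every linear system to be large. The pattern of tight inequalities comes from the following lemma.

\begin{lemma}\label{lem:orth}
For every $\varepsilon>0$ there is a constant $C$ with the following property. If $N\geq2$ and $V\subseteq\F_2^m$ has at most $N$ elements, there are $a_1,\dots,a_d\in\F_2^m$ with $1\leq d\leq CN^\varepsilon$ such that every $W\subseteq V$ with $|W|>C$ contains $v,w$ satisfying
\[
\sum_{\alpha=1}^d(-1)^{a_\alpha\cdot(v+w)}=0.
\]
\end{lemma}

\begin{proof}
Let $r=4\rho$, where $\rho\geq7$ is a prime so large that $20(\log_2r)/r\leq\varepsilon$. Call a subset of $\{-1,1\}^r$ \emph{oblique} if no two of its members are orthogonal.

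We first show that an oblique set has at most $2^{0.9r}$ members. Split it into four classes according to the first coordinate and the product of all coordinates. Within a class, inner products are multiples of $4$ that exceed $-r$. The inner product of two distinct members is neither $0$ nor $r$, so it is not divisible by $\rho$. For $u$ in the class, the polynomial $z\mapsto1-\langle u,z\rangle^{\rho-1}$ over $\F_\rho$ therefore equals one at $u$ and zero at the other members. These functions are linearly independent. On sign vectors they lie in the span of the multilinear monomials of degree below $\rho$. So a class has at most $\sum_{i\leq r/4}\binom ri\leq2^{0.82r}$ members, by the entropy bound. Finally, $4\cdot2^{0.82r}\leq2^{0.9r}$ because $r\geq28$.

Let $b=\lceil20(\log_2N)/r\rceil$, so that $b\leq2\log_2N$. Let $k=2^{r+1}+1$. Draw linear maps $\phi_1,\dots,\phi_b:\F_2^m\to\F_2^r$ independently and uniformly, and identify $\F_2^r$ with $\{-1,1\}^r$. Fix $k$ linearly independent vectors in $V$ and oblique sets $I_1,\dots,I_b$. The $kb$ images are independent and uniform. So the probability that every $\phi_j$ maps all $k$ vectors into $I_j$ is at most $2^{-0.1rbk}\leq N^{-2k}$. There are at most $N^k$ choices of the vectors and at most $2^{b2^r}\leq N^{k-1}$ choices of the sets. By the union bound, we can fix the maps so that none of these events occurs.

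For $\alpha\in\{1,\dots,r\}^b$, let $a_\alpha$ be the sum over $j$ of row $\alpha_j$ of the matrix of $\phi_j$. There are $d=r^b\leq rN^\varepsilon$ indices $\alpha$, and
\[
\sum_\alpha(-1)^{a_\alpha\cdot(v+w)}=\prod_{j=1}^b\langle\phi_j(v),\phi_j(w)\rangle.
\]
If this is nonzero for all $v,w\in W$, then every $\phi_j(W)$ is oblique. So $W$ does not contain $k$ linearly independent vectors, and $|W|\leq2^{k-1}$. Take $C=2^{k-1}$, which is at least $r$.
\end{proof}

Fix a menu $B_0$ with two distinct elements, labeled $0$ and $1$. For $i\in\{0,1\}^\ell$, let $F_i$ be the path $(\{i_1\},\dots,\{i_\ell\})$. Let $\D$ be a design whose trails have length at most $S$. Define $\D[\ell]$ as the smallest design containing $\D$ and the trails
\[
(h\,1\,i\,1,\;P\,B_0\,F_i\,B_0)\qquad\text{for }(h,P)\in\D,\ |h|=S,\ i\in\{0,1\}^\ell.
\]
After period $S$, an agent who chooses $1$ from $B_0$ is led through one of $2^\ell$ forced sequences and then faces $B_0$ again. Each forced sequence thus poses a separate binary question.

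\begin{lemma}\label{lem:lower}
Let $\varepsilon>0$ and let $C$ be as in Lemma \ref{lem:orth}. Suppose that $\D$ contains its forced trails and has no trail longer than $S$. Let $N=\sum_{|h|=S}|\U(h)|\geq2$ and $m\geq\max_{|h|=S}|\D(h)|$. If $2^\ell\geq m(1+C^2N^{2\varepsilon})$, then
\[
\xc(\D[\ell])\geq N/C-1.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a source of valid inequalities.}
Fix $h$ of length $S$ with $\D(h)\neq\emptyset$. List $\D(h)$ as $P_1,\dots,P_m$, with repetitions if necessary. For a plan $\theta$, define
\begin{gather*}
v_j=\one[\theta\text{ produces }h\text{ from }P_j],\\
\sigma=\one[M(\succ_h,B_0)=1],\qquad y_i=\one[M(\succ_{h1i},B_0)=1].
\end{gather*}
The rule generated by $\theta$ takes the value $\sigma v_j$ at $(h1,P_jB_0)$ and the value $\sigma v_jy_i$ at $(h1i1,P_jB_0F_iB_0)$. Using the forced path in place of $P_j$, it also has $\sigma$ and $\sigma y_i$ among its values.

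Call a function $\Psi(v,y)$ \emph{admissible} if it is a linear combination of $1$, the $v_j$, the $y_i$ and the $v_jy_i$, and is nonnegative at all binary arguments. For admissible $\Psi$, the quantity $\sigma\Psi(v,y)$ is a linear function of the rule generated by $\theta$. This linear function is nonnegative on every rule consistent with CDRUM.

\medskip\noindent\emph{Step 2: admissible functions.}
For $L\in\U(h)$, let $v(h,L)$ be the binary vector with entries $\one[P_j\subseteq L]$. For fixed $h$ these vectors are distinct, since $L$ is the union of the $P_j$ that it contains. Apply Lemma \ref{lem:orth} to the set of all the vectors $v(h,L)$, and let $\mathcal A=\{a_\alpha+a_\beta:1\leq\alpha,\beta\leq d\}\subseteq\F_2^m$.

Since $2^\ell\geq m(1+d^2)$, we can name distinct coordinates of $y$ as $y_j$ for $1\leq j\leq m$ and $y_{a,k}$ for $a\in\mathcal A$ and $1\leq k\leq m$. The other coordinates play no role. Let $s_a(v)=\sum_ja_jv_j$, computed in the integers. Say that $y$ is \emph{truthful} for $v$ if $y_j=v_j$ and $y_{a,k}=\one[k\leq s_a(v)]$ for all $j,a,k$. Define
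\begin{align*}
\Phi(v,y)={}&K\sum_j(v_j+y_j-2v_jy_j)\\
&+\sum_{a\in\mathcal A}\Big[s_a(v)\sum_ja_jy_j-\sum_{k=1}^my_{a,k}\big(2s_a(v)-2k+1\big)\Big].
\end{align*}
For large $K$, we have $\Phi\geq1$ whenever some $y_j\neq v_j$. If $y_j=v_j$ for all $j$, the bracket equals $s^2-\sum_ky_{a,k}(2s-2k+1)$ with $s=s_a(v)$. The odd integer $2s-2k+1$ is positive exactly when $k\leq s$, and the positive terms sum to $s^2$. So $\Phi=0$ if $y$ is truthful for $v$, and $\Phi\geq1$ otherwise.

For $w\in\F_2^m$, define
\[
\Gamma_w(y)=\sum_{\alpha,\beta}(-1)^{(a_\alpha+a_\beta)\cdot w}\Big[1+2\sum_{k=1}^m(-1)^ky_{a_\alpha+a_\beta,\,k}\Big].
\]
If $y$ is truthful for $v$, the bracket equals $(-1)^{(a_\alpha+a_\beta)\cdot v}$, and so
\begin{equation}\label{eq:square}
\Gamma_w(y)=\Big(\sum_\alpha(-1)^{a_\alpha\cdot(v+w)}\Big)^2.
\end{equation}
Hence $\Psi_w=\Gamma_w+K'\Phi$ is admissible for large $K'$, and it equals \eqref{eq:square} at truthful arguments.

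\medskip\noindent\emph{Step 3: matching inequalities with plans.}
There are $N$ pairs $e=(h,L)$ with $|h|=S$ and $L\in\U(h)$. For each, let $f_e\geq0$ be the valid inequality obtained in Step 1 from $h$ and $\Psi_{v(h,L)}$. Let $p_e$ be the rule generated by a plan with the following properties:
\begin{itemize}
\item its path $\Lambda(h)$ is $L$;
\item it chooses $1$ from $B_0$ after $h$, and $0$ after every other history of length $S$;
\item its answers $y$ after $h$ are truthful for $v(h,L)$.
\end{itemize}
Such a plan exists because these requirements concern preferences at different histories.

Let $e=(h,L)$ and $e'=(h',L')$. If $h\neq h'$, then $f_e(p_{e'})=0$, because $\sigma=0$. If $h=h'$, then $f_e(p_{e'})$ is \eqref{eq:square} with $w=v(h,L)$ and $v=v(h,L')$. In particular, $f_e(p_e)=d^2>0$. By Lemma \ref{lem:orth}, a set of pairs on which all values $f_e(p_{e'})$ are positive has at most $C$ members.

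\medskip\noindent\emph{Step 4: counting.}
Suppose that the consistent rules are the projection of a polyhedron defined by linear equations and by inequalities $g_1\geq0,\dots,g_c\geq0$. Put $g_0=1$. By Farkas' lemma, on this polyhedron each $f_e$ equals $\sum_{l=0}^c\lambda_{e,l}\,g_l$ for some $\lambda_{e,l}\geq0$. Fix a point $z_e$ of the polyhedron that projects to $p_e$. Since $f_e(p_e)>0$, there is an index $l(e)$ with $\lambda_{e,l(e)}>0$ and $g_{l(e)}(z_e)>0$. If $l(e)=l(e')$, then $f_e(p_{e'})>0$. So each index serves at most $C$ pairs, and $N\leq C(c+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
In the design $\M^T$ we have $\U(x_1,\dots,x_k)=\U_{x_1}\times\dots\times\U_{x_k}$ for $k\leq T$. So $N(\M^T)=\sum_{k=0}^T\kappa^k$. Theorem \ref{thm:closure} then gives $|\overline{\M^T}|^{1/T}\to\kappa$ and $\limsup_T\xc(\M^T)^{1/T}\leq\kappa$.

For the lower bound, fix $\varepsilon>0$ and a menu $B_0\in\M$ with at least two elements. Let $\D_S$ consist of the trails of $\M^S$ with at most one menu that is not a singleton. This is a design that contains its forced trails. It has the same sets $\U(h)$ as $\M^S$. So Lemma \ref{lem:lower} applies with $N=\kappa^S$, $m=1+S|\M|$ and
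\[
\ell(S)=\big\lceil\log_2\big(m(1+C^2\kappa^{2\varepsilon S})\big)\big\rceil=2\varepsilon S\log_2\kappa+O(\log S).
\]
Given a large $T$, take the largest $S$ with $S+\ell(S)+2\leq T$. Then $S/T\to1/(1+2\varepsilon\log_2\kappa)$, and $\D_S[\ell(S)]\subseteq\M^T$. The consistent rules on the smaller design are a coordinate projection of those on the larger one. Therefore
\[
\xc(\M^T)\geq\xc(\D_S[\ell(S)])\geq\kappa^S/C-1.
\]
It follows that $\liminf_T\xc(\M^T)^{1/T}\geq\kappa^{1/(1+2\varepsilon\log_2\kappa)}$. Letting $\varepsilon\to0$ completes the proof of the limit. The last assertion follows because $\kappa\geq\delta$, with equality exactly in the union stable case.
\end{proof}

\end{document}
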